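# Tensor products with spaces with few operators: the exact role of the approximation property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a non-separable Banach space on which every operator is a scalar multiple of the identity plus an operator with separable range. Acuaviva showed that, for separable $E$ and $F$, every operator $E\hat\otimes_\alpha X\to F\hat\otimes_\varepsilon X$ equals $U\otimes I$ modulo an operator with separable range. Daws extended this to other norms when $F$ has the bounded approximation property. For every tensor norm $\beta$, we determine exactly which spaces $F$ satisfy the theorem for all such $X$: those with the $\beta$-approximation property. In particular, for the projective norm the theorem characterizes the approximation property. We also prove a cancellation theorem for arbitrary reasonable crossnorms, and Acuaviva's conjecture on the complemented subspaces of $C_0(M\times K_{\mathcal A})$.

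## 1. Introduction

We work in ZFC, over $\mathbb K=\mathbb R$ or $\mathbb C$. Operators are bounded and linear, $\sim$ denotes isomorphism, and $\mathfrak c=2^{\aleph_0}$. AP and BAP stand for the approximation property and the bounded approximation property.

A Banach space $X$ has *few operators* if it is non-separable and every operator on $X$ has the form $\lambda I+S$, where $S$ has separable range. Examples were constructed by Shelah and Steprāns [12], Wark [14], and Koszmider and Laustsen [10]. The last example is a space $C_0(K_{\mathcal A})$ induced by an almost disjoint family $\mathcal A$.

Our terminology follows [11]. A *reasonable crossnorm* on $F\otimes Z$ is a norm between the injective norm $\varepsilon$ and the projective norm $\pi$. A *uniform crossnorm* assigns a reasonable crossnorm $\beta(\,\cdot\,;F,Z)$ to every pair of Banach spaces so that $\|U\otimes R\|\le\|U\|\|R\|$. A *tensor norm* is a uniform crossnorm that is finitely generated:
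$$\beta(u;F,Z)=\inf\{\beta(u;F_0,Z_0): u\in F_0\otimes Z_0,\ F_0\subseteq F,\ Z_0\subseteq Z\text{ finite-dimensional}\}.$$

Let $X$ have few operators, let $F$ be separable, and let $\beta$ be a uniform crossnorm. We call $(F,X,\beta)$ **rigid** if, for every separable $E$ and every reasonable crossnorm $\alpha\ge\beta$ on $E\otimes X$, every operator $T:E\hat\otimes_\alpha X\to F\hat\otimes_\beta X$ has the form
$$T=U\otimes I+S,\qquad U\in\mathscr B(E,F),\quad S\text{ with separable range}.\tag{1}$$
The condition $\alpha\geq\beta$ ensures that $U\otimes I$ is bounded. By Proposition 2.2 below, the decomposition (1) is unique, and $\|U\|$ is the distance from $T$ to the operators with separable range.

### Previous results

- Acuaviva [1, Theorem 1.1] proved (1) for $\beta=\varepsilon$ and every uniform crossnorm $\alpha$. This generalized a theorem of Candido [4].
- Daws proved (1) when $\alpha=\beta$ is a uniform crossnorm and $F$ has the BAP. This is reported in the note added in proof to [1].

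To our knowledge these are the strongest previous results. They leave open whether any approximation hypothesis is needed.

### New results

Let $N_\beta(F,Z)$ be the kernel of the canonical map $F\hat\otimes_\beta Z\to F\hat\otimes_\varepsilon Z$. The space $F$ has the **$\beta$-approximation property** ($\beta$-AP) if $N_\beta(F,Z)=0$ for every Banach space $Z$. Up to the order of the factors, this is the definition in [5, 21.7].

By a theorem of Grothendieck, the $\pi$-AP is the AP [11, Chapter 4]. The AP implies the $\beta$-AP for every tensor norm $\beta$. If a tensor norm $\beta$ respects subspaces in at least one factor, as $\varepsilon$ does, then every space has the $\beta$-AP (Lemma 2.1).

**Theorem A.** *There is a closed subspace $\mathfrak X$ of $\ell_\infty$ with few operators such that, for every tensor norm $\beta$ and every separable Banach space $F$, the following are equivalent.*

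- (a) *$F$ has the $\beta$-AP.*
- (b) *$(F,X,\beta)$ is rigid for every $X$ with few operators.*
- (c) *$(F,X,\beta)$ is rigid for every $X$ with few operators and the BAP.*
- (d) *Every operator on $F\hat\otimes_\beta\mathfrak X$ has the form (1).*
- (e) *$F\hat\otimes_\beta\mathfrak X$ contains no complemented copy of $c_0(\mathfrak c)$.*

*In particular, (b) holds for all tensor norms if and only if it holds for $\pi$, if and only if $F$ has the AP.*

The implication (a)$\Rightarrow$(b) is the first case of the next theorem.

**Theorem B.** *Let $X$ have few operators, let $F$ be separable, and let $\beta$ be a uniform crossnorm. Then $(F,X,\beta)$ is rigid in each of the following cases.*

- (i) *$\beta$ is a tensor norm and $F$ has the $\beta$-AP.*
- (ii) *$\beta$ is a tensor norm and $X^*$ has the AP.*
- (iii) *$F$ has a finite or infinite Schauder decomposition into subspaces with the BAP, with no uniform bound on the constants required.*

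Case (i) contains Acuaviva's theorem. Case (ii) shows that for $X=C_0(L)$ with few operators, that theorem holds for every tensor norm and every separable $F$. Case (iii) contains Daws's theorem, and also covers the Figiel–Johnson space [6], which fails the BAP. By Theorem A, the hypothesis on $X^*$ in (ii) cannot be replaced by the BAP of $X$. Finite generation cannot be dropped from (i) (Remark 5.3).

The next result extends [1, Corollary 1.2], which treats $\alpha=\beta=\varepsilon$. It holds even when (1) fails.

**Theorem C.** *Let $X$ have few operators, let $E,F$ be separable, and let $\alpha,\beta$ be any reasonable crossnorms on $E\otimes X$ and $F\otimes X$. If $E\hat\otimes_\alpha X\sim F\hat\otimes_\beta X$, then $E\sim F$. The Banach–Mazur distances satisfy*
$$d(E,F)\le d(E\hat\otimes_\alpha X,F\hat\otimes_\beta X),$$
*with equality when $\alpha=\beta$ is a uniform crossnorm.*

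Finally, Acuaviva classified the complemented subspaces of $C_0(\omega\times K_{\mathcal A})$. He conjectured in [1, Section 1] that those of $C_0(M\times K_{\mathcal A})$, for $M$ compact metric, can be classified in terms of the complemented subspaces of $C(M)$. We prove this, with any separable space in place of $C(M)$.

**Theorem D.** *Let $X=C_0(K_{\mathcal A})$ have few operators and let $E$ be separable. Up to isomorphism, the complemented subspaces of $E\hat\otimes_\varepsilon X$ are exactly the spaces*
$$(Z\hat\otimes_\varepsilon X)\oplus W,\qquad Z\text{ complemented in }E,\quad W\text{ complemented in }c_0(E).$$
*The spaces given by $(Z,W)$ and $(Z',W')$ are isomorphic if and only if $Z\sim Z'$ and $c_0(Z)\oplus W\sim c_0(Z')\oplus W'$.*

Section 2 streamlines Acuaviva's construction of $U$, using slice maps as Daws did. Section 4 is a vector-valued version of the Koszmider–Laustsen diagonalization over matrices [10], whose use of the perfect set property goes back to Mrówka. A different extension of that method, to families of $C(K)$-spaces, appears in [2].

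## 2. Slices and the symbol of an operator

For every reasonable crossnorm $\beta$, functionals $f^*\in F^*$ and $\varphi\in Z^*$ induce operators
$$f^*\otimes I:F\hat\otimes_\beta Z\to Z,\qquad I\otimes\varphi:F\hat\otimes_\beta Z\to F,$$
of norms at most $\|f^*\|$ and $\|\varphi\|$. They satisfy $\varphi((f^*\otimes I)u)=f^*((I\otimes\varphi)u)$. We call the vectors $(f^*\otimes I)u$ the *slices* of $u$. The space $N_\beta(F,Z)$ consists of the tensors whose slices all vanish. Consequently, for a uniform crossnorm $\beta$,
$$(A\otimes I)w=0\ \text{ and }\ (I\otimes R)w=0\qquad\text{if }w\in N_\beta(F,Z)\text{ and }A,R\text{ have finite rank}.\tag{2}$$

The following facts are standard.

**Lemma 2.1.** *Let $\beta$ be a tensor norm.*

1. *If $F$ or $Z$ has the AP, then $N_\beta(F,Z)=0$.*
2. *If $\beta$ respects subspaces in one factor, then every Banach space has the $\beta$-AP.*
3. *Suppose that $F$ fails the $\beta$-AP. Then there are a separable space $Z$, finite-dimensional subspaces $Z_0\subseteq Z_1\subseteq\cdots$ with dense union in $Z$, and $w_k\in F\otimes Z_k$, such that $\sum_k\beta(w_k;F,Z_k)<\infty$ and $w=\sum_kw_k$ is a norm-one element of $N_\beta(F,Z)$.*

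*Proof.* By finite generation, every $u\in F\hat\otimes_\beta Z$ can be written as $\sum_ku_k$ with $u_k\in F_k\otimes Z_k$, where $(F_k)$ and $(Z_k)$ are increasing sequences of finite-dimensional subspaces and the numbers $a_k=\beta(u_k;F_k,Z_k)$ are summable.

For part 1, suppose that $F$ has the AP; the other case is symmetric. Let $u\in N_\beta(F,Z)$, and choose positive $t_k\to0$ with $\sum a_k/t_k<\infty$. The set $\bigcup_k\{f\in F_k:\|f\|\le t_k\}$ is compact. Given $\delta>0$, choose a finite-rank operator $A$ within $\delta$ of the identity on this set. By (2),
$$\beta(u)=\beta(u-(A\otimes I)u)\le\delta\sum_k a_k/t_k.$$
Thus $u=0$.

For part 2, embed the relevant factor in a space $\ell_\infty(\Gamma)$ and apply part 1.

For part 3, expand a non-zero $u\in N_\beta(F,Z')$ as above, and put $Z=\overline{\bigcup Z_k}$. The series converges in $F\hat\otimes_\beta Z$ to a tensor that is mapped to $u$. This tensor is therefore non-zero and has zero slices. Normalize it. ∎

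We shall use the elementary fact that every separable subspace of $F\hat\otimes_\beta X$ lies in the closure of $F\otimes Y$ for some separable $Y\subseteq X$.

**Proposition 2.2.** *Let $X$ have few operators, let $E,F$ be separable, and let $\alpha,\beta$ be reasonable crossnorms. For every operator $T:E\hat\otimes_\alpha X\to F\hat\otimes_\beta X$ there is a unique $\sigma(T)\in\mathscr B(E,F)$ such that, for some closed separable subspace $Y\subseteq X$,*
$$(I\otimes\varphi)T=\sigma(T)(I\otimes\varphi)\qquad(\varphi\in Y^\perp).\tag{3}$$
*The map $\sigma$ is linear and contractive, respects composition, and vanishes on operators with separable range. Moreover, $\sigma(U\otimes I)=U$ whenever $U\otimes I$ is bounded.*

*Proof.* Choose a countable dense set $E_0\subseteq E$ and a countable set $D\subseteq F^*$ separating the points of $F$. For $e\in E_0$ and $f^*\in D$, write
$$(f^*\otimes I)T(e\otimes x)=\lambda(e,f^*)x+S_{e,f^*}x\qquad(x\in X),$$
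where $S_{e,f^*}$ has separable range. Let $Y$ be the closed span of these countably many ranges. For $\varphi\in Y^\perp$,
$$f^*\big((I\otimes\varphi)T(e\otimes x)\big)=\lambda(e,f^*)\varphi(x).$$
Since $Y\neq X$, there are $\varphi_0\in Y^\perp$ and $x_0\in X$ with $\varphi_0(x_0)=1$. Define $U\in\mathscr B(E,F)$ by
$$Ue=(I\otimes\varphi_0)T(e\otimes x_0).$$
Then $f^*(Ue)=\lambda(e,f^*)$ for $e\in E_0$ and $f^*\in D$. Since $D$ separates points, $(I\otimes\varphi)T(e\otimes x)=\varphi(x)Ue$ for $e\in E_0$, $x\in X$ and $\varphi\in Y^\perp$. By density, (3) holds with $\sigma(T)=U$.

Equation (3) persists when $Y$ is enlarged, and a single non-zero $\varphi\in Y^\perp$ determines $\sigma(T)$. Two separable subspaces span a separable, hence proper, closed subspace. This gives uniqueness, linearity and compatibility with composition.

We can take $\|\varphi_0\|\|x_0\|$ arbitrarily close to $1$, so $\|\sigma(T)\|\le\|T\|$. If the range of $T$ lies in $\overline{F\otimes Y}$, then (3) holds with $\sigma(T)=0$. For $T=U\otimes I$, it holds with $Y=0$ and $\sigma(T)=U$. ∎

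*Proof of Theorem C.* If $T$ is an isomorphism, then $\sigma(T)$ is an isomorphism with inverse $\sigma(T^{-1})$, and $\|\sigma(T)\|\|\sigma(T^{-1})\|\le\|T\|\|T^{-1}\|$. When $\alpha=\beta$ is uniform, the reverse inequality between the distances follows by tensoring an isomorphism $E\to F$ with $I$. ∎

## 3. Proof of Theorem B

For a closed subspace $Y\subseteq X$, put
$$\mathcal F(Y)=\{u\in F\hat\otimes_\beta X:(I\otimes\varphi)u=0\text{ for all }\varphi\in Y^\perp\}.$$
Equivalently, $\mathcal F(Y)$ consists of the tensors whose slices lie in $Y$. By (3), the range of $T-\sigma(T)\otimes I$ lies in $\mathcal F(Y)$ for some separable $Y$. It therefore suffices to show, after enlarging $Y$ to another separable subspace if necessary, that
$$\mathcal F(Y)\subseteq\overline{F\otimes Y}.\tag{4}$$

**Cases (i) and (ii).** We use a theorem of Heinrich and Mankiewicz [7]; see also Sims and Yost [13]. It states that every separable subspace of $X$ is contained in a closed separable subspace $Y$ admitting a linear norm-preserving extension operator $\Lambda:Y^*\to X^*$. Take $Y$ of this kind. Then
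$$\Pi x^*=x^*-\Lambda(x^*|_Y)$$
defines a projection of $X^*$ onto $Y^\perp$.

Let $\rho:X\to X/Y$ be the quotient map and let $u\in\mathcal F(Y)$. Then $(I\otimes\rho)u\in N_\beta(F,X/Y)$. In case (i) this kernel is zero by assumption. In case (ii), the space $(X/Y)^*=Y^\perp$ is complemented in $X^*$, so it has the AP. Hence $X/Y$ has the AP, and the kernel is zero by Lemma 2.1. In both cases,
$$(I\otimes\rho)u=0.$$

Now let $b\in(F\hat\otimes_\beta X)^*$ vanish on $F\otimes Y$. Write $b(f\otimes x)=(\Phi f)(x)$, where $\Phi:F\to Y^\perp$. Define $\hat b$ on $F\otimes X^{**}$ by $\hat b(f\otimes x^{**})=x^{**}(\Phi f)$.

The functional $\hat b$ is $\beta$-continuous, by the Extension Lemma [5, 13.2]. We recall the argument. Let $v\in F_0\otimes G_0$, with $F_0\subseteq F$ and $G_0\subseteq X^{**}$ finite-dimensional. Local reflexivity gives $R:G_0\to X$ with $\|R\|\le2$ and $(\Phi f)(Rg)=g(\Phi f)$ for $f\in F_0$ and $g\in G_0$. Hence
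$$|\hat b(v)|=|b((I\otimes R)v)|\le2\|b\|\,\beta(v;F_0,G_0),$$
and finite generation gives continuity.

Define an operator $\Psi:X/Y\to X^{**}$ by $\Psi(\rho x)(x^*)=(\Pi x^*)(x)$. Since $\Pi\Phi=\Phi$, checking on elementary tensors gives
$$b=\hat b\circ(I\otimes\Psi)\circ(I\otimes\rho).$$
Thus $b(u)=0$, and (4) follows from the Hahn–Banach theorem.

**Case (iii).** Fix $u\in\mathcal F(Y)$, and consider the set of $A\in\mathscr B(F)$ such that $(A\otimes I)u\in\overline{F\otimes Y}$. It contains the finite-rank operators, because the slices of $u$ lie in $Y$. It is closed under strong limits of bounded sequences, because $\beta$ is uniform. It therefore contains each partial sum projection of the decomposition, since the range of such a projection is separable and has the BAP. Taking one more limit, it contains the identity. This proves (4). ∎

## 4. A construction of spaces with few operators

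Let $\Delta=\{0,1\}^{\mathbb N}$, and let $\mathbb T$ be the tree of finite $0$–$1$ sequences. Write $|t|$ for the length of $t\in\mathbb T$, and $r|n$ for the initial segment of $r\in\Delta$ of length $n$.

Fix finite-dimensional normed spaces $H_n$, $n\ge0$, and a closed **separable** subspace $C$ with
$$c_0(H_n)\subsetneq C\subseteq\ell_\infty(H_n).$$
Let $\theta$ be the quotient map of $\ell_\infty(H_n)$ modulo $c_0(H_n)$, so that $\|\theta c\|=\limsup_n\|c_n\|$. Put $G=\theta C$.

Let $L$ and $L_0$ be the $\ell_\infty$-sum and the $c_0$-sum of the family $(H_{|t|})_{t\in\mathbb T}$. Then $L=L_0^{**}$. We use three kinds of contractions.

- For $r\in\Delta$, the map $J_r:C\to L$ writes a sequence along the branch $r$. Thus $(J_rc)(r|n)=c_n$, and $J_rc$ vanishes elsewhere.
- For $r\in\Delta$ and $x\in L$, put $q_rx=\theta\big((x(r|n))_n\big)$. Then $q_rJ_r=\theta$ on $C$, and $q_sJ_r=0$ for $s\ne r$.
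- The map $\tau_n:L\to L$ replaces the coordinates with $|t|<n$ by zero. The operator $I-\tau_n$ has finite rank and takes values in $L_0$.

Let $B$ be the closed span of $\bigcup_rJ_rC$. It contains $L_0$. Finitely many distinct branches are disjoint above some level. Hence, for a finite sum $x=\sum_rJ_rc_r$,
$$\operatorname{dist}(x,L_0)=\lim_n\|\tau_nx\|=\max_r\|\theta c_r\|.$$
It follows that $x\mapsto(q_rx)_{r\in\Delta}$ induces an isometric isomorphism
$$B/L_0\cong c_0(\Delta,G).\tag{5}$$

For $A\subseteq\Delta$, put $B_A=\{x\in B:q_sx=0\text{ for all }s\notin A\}$. By (5), this space is separable when $A$ is countable, and equals $L_0+\sum_{r\in A}J_rC$ when $A$ is finite. A *pair* means a two-element subset $p\subseteq\Delta$. For $x\in B$, write $q_px=(q_rx)_{r\in p}\in G^p$, where $G^p$ has the maximum norm.

**Theorem 4.1.** *There are a partition of $\Delta$ into a set $\Gamma$ of cardinality $\mathfrak c$ and a family $\mathcal P$ of pairs, and functionals $h_p\in(G^p)^*$ of norm $0$ or $1$ for $p\in\mathcal P$, with the following property. For any closed subspaces $G_r\subseteq G$, $r\in\Gamma$, uncountably many of which are non-zero, the space*
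$$X=\{x\in B:\ q_rx\in G_r\ (r\in\Gamma),\quad h_p(q_px)=0\ (p\in\mathcal P)\}$$
*has few operators.*

*Proof.* **Step 1: three definable sets.** Regard $L$ as a subset of the Polish space $\Omega=\prod_{t\in\mathbb T}H_{|t|}$. On bounded subsets of $L$, the product topology is the weak* topology. For each $c\in C$, the map $r\mapsto J_rc$ is bounded and continuous into $\Omega$.

Fix a countable dense set $C'\subseteq C$. Then
$$B=\bigcap_{k\ge1}\ \bigcup_{m\ge1}\ \bigcup_{c^1,\dots,c^m\in C'}\Big\{\sum_{i=1}^mJ_{r_i}c^i+y:\ r_i\in\Delta,\ y\in L,\ \|y\|\le1/k\Big\}.$$
Each set in braces is compact in $\Omega$, so $B$ is Borel.

The weak*-continuous operators $M:L\to L$ are the adjoints of the operators on the separable space $L_0^*$, so there are $\mathfrak c$ of them. For such an $M$ and $\lambda\in\mathbb K$, define
$$\begin{aligned}
D(M)&=\{r\in\Delta:MJ_rC\not\subseteq B\},\\
O(M)&=\{s\in\Delta:q_sMJ_r\ne0\text{ for some }r\notin D(M)\text{ with }r\ne s\},\\
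D_\lambda(M)&=\{r\in\Delta:q_r(M-\lambda I)J_r\ne0\}.
\end{aligned}$$
All these conditions can be tested on $c\in C'$. The map $r\mapsto MJ_rc$ is continuous into $\Omega$, and the function
$$(r,s)\mapsto\|q_sMJ_rc\|=\limsup_n\|(MJ_rc)(s|n)\|$$
is Borel. The same holds for $M-\lambda I$. Hence $D(M)$ and $D_\lambda(M)$ are Borel, and $O(M)$ is analytic. By the perfect set theorem for analytic sets [9, Theorem 29.1], each of these sets is countable or has cardinality $\mathfrak c$.

Call $M$ *tame* if $D(M)$, $O(M)$ and at least one of the sets $D_\lambda(M)$ are countable.

**Step 2: witnesses.** *Suppose that $M$ is not tame and that $A\subseteq\Delta$ has cardinality less than $\mathfrak c$. Then there are a pair $p\subseteq\Delta\setminus A$ and $x\in B_p$ such that either $Mx\notin B$, or $Mx\in B$ and $q_pMx\notin\mathbb Kq_px$.*

Suppose not. Then $D(M)\subseteq A$. For each pair $p\subseteq\Delta\setminus A$, the map $q_pM:B_p\to G^p$ vanishes on the kernel of the surjection $q_p:B_p\to G^p$. It therefore induces a linear map on $G^p$. Every non-zero vector is an eigenvector of this map, so the map is multiplication by a scalar $\lambda_p$.

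For $r\in p$ we have $q_rMJ_r=\lambda_p\theta$. Since $G\ne0$, overlapping pairs give the same scalar, and hence all pairs in $\Delta\setminus A$ give the same scalar $\lambda$. Thus
$$q_s(M-\lambda I)J_r=0\qquad(r,s\notin A).$$
It follows that $D_\lambda(M)\subseteq A$ and
$$O(M)\subseteq A\cup\bigcup_{r\in A\setminus D(M)}\{s:q_sMJ_r\ne0\}.$$
For $r\notin D(M)$, the space $MJ_rC$ is a separable subspace of $B$. By (5), each set in the last union is therefore countable. So $D(M)$, $O(M)$ and $D_\lambda(M)$ all have cardinality less than $\mathfrak c$. By Step 1 they are countable, and $M$ is tame. This is a contradiction.

**Step 3: the recursion.** If all weak*-continuous operators are tame, take $\mathcal P=\emptyset$ and $\Gamma=\Delta$. Otherwise, list the non-tame ones as $(M_\xi)_{\xi<\mathfrak c}$, with each occurring $\mathfrak c$ times.

At stage $\xi$, fewer than $\mathfrak c$ points of $\Delta$ have been used. Step 2 gives a pair $p_\xi$ of unused points and a witness $x_\xi\in B_{p_\xi}$ for $M_\xi$. If $M_\xi x_\xi\notin B$, put $h_{p_\xi}=0$. Otherwise, choose $h_{p_\xi}$ of norm one with
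$$h_{p_\xi}(q_{p_\xi}x_\xi)=0,\qquad h_{p_\xi}(q_{p_\xi}M_\xi x_\xi)\ne0.$$
Then reserve one further unused point, and mark it as used.

Put $\mathcal P=\{p_\xi:\xi<\mathfrak c\}$ and $\Gamma=\Delta\setminus\bigcup\mathcal P$. The reserved points ensure that $|\Gamma|=\mathfrak c$. For any choice of the spaces $G_r$,
$$x_\xi\in X\cap B_{p_\xi},\qquad M_\xi x_\xi\notin X.\tag{6}$$

**Step 4: operators on $X$.** Call the members of $\mathcal P$ and the singletons in $\Gamma$ *blocks*. By (5), $X/L_0$ is the $c_0$-sum of the spaces $G_r$ and $\ker h_p$. Thus $X$ is non-separable. Moreover, the separable spaces $X\cap B_p$, where $p$ ranges over the blocks, span a dense subspace of $X$.

Let $T\in\mathscr B(X)$. Since $L=L_0^{**}$, the operator $T|_{L_0}:L_0\to L$ extends to a weak*-continuous operator $M:L\to L$. The difference $T-M|_X:X\to L$ factors through $X/L_0$. A functional on a $c_0$-sum vanishes on all but countably many summands, and countably many functionals separate the points of $L$. Hence
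$$T=M\text{ on }X\cap B_p\quad\text{for all but countably many blocks }p.$$
By (6), $M$ cannot occur uncountably often in our list. So $M$ is tame. Choose $\lambda$ with $D_\lambda(M)$ countable.

For all but countably many blocks $p$, we have $T=M$ on $X\cap B_p$ and $p\cap(D(M)\cup D_\lambda(M))=\emptyset$. For such a block and $r\in p$, the definitions give $(M-\lambda I)J_rC\subseteq B_{O(M)}$. Therefore
$$(T-\lambda I)(X\cap B_p)\subseteq(T-\lambda I)L_0+B_{O(M)}.$$
The right-hand side is a separable space independent of $p$. The countably many remaining blocks also contribute a separable space. Thus $T-\lambda I$ has separable range. ∎

## 5. Proof of Theorem A

### The space $\mathfrak X$

Take $H_n=\mathbb K$, so that $L\cong\ell_\infty$. Fix a dense sequence $(t_n)$ in $[0,1]$, and define $j:C[0,1]\to\ell_\infty$ by $jg=(g(t_n))_n$. Every tail of $(t_n)$ is dense, so $\|\theta jg\|=\|jg\|=\|g\|$. Hence $C=c_0+jC[0,1]$ is closed and separable, and $\theta j$ identifies $C[0,1]$ with $G$.

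The space $C[0,1]$ has $\mathfrak c$ closed subspaces. Choose $(G_r)_{r\in\Gamma}$ so that each of them occurs $\mathfrak c$ times. Let $\mathfrak X$ be the resulting space with few operators from Theorem 4.1.

**Proposition 5.1.** *If $\beta$ is a tensor norm and $F$ fails the $\beta$-AP, then $F\hat\otimes_\beta\mathfrak X$ contains a $1$-complemented isometric copy of $c_0(\mathfrak c)$.*

*Proof.* Take $Z$ and $w$ from Lemma 2.1(3). By the Banach–Mazur theorem, we may assume that $Z\subseteq C[0,1]$. The set $\Gamma_Z=\{r\in\Gamma:G_r=Z\}$ has cardinality $\mathfrak c$. For $r\in\Gamma_Z$, put
$$R_r=J_rj|_Z:Z\to\mathfrak X,\qquad v_r=(I\otimes R_r)w.$$

Let $(a_r)$ be a finitely supported scalar family on $\Gamma_Z$. For large $n$ the relevant branches are disjoint from level $n$ on, so $\|\tau_n\sum_ra_rR_r\|\le\max_r|a_r|$. Since $I-\tau_n$ has finite rank, (2) gives
$$\sum_ra_rv_r=\Big(I\otimes\tau_n\sum_ra_rR_r\Big)w.$$
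Thus $e_r\mapsto v_r$ extends to a contraction $V:c_0(\Gamma_Z)\to F\hat\otimes_\beta\mathfrak X$.

Choose $b\in(F\hat\otimes_\beta Z)^*$ with $\|b\|=b(w)=1$. For $r\in\Gamma_Z$, the contraction $q_r$ maps $\mathfrak X$ into $Z$. Hence
$$Wu=\big(b((I\otimes q_r)u)\big)_{r\in\Gamma_Z}$$
defines a contraction from $F\hat\otimes_\beta\mathfrak X$ into $\ell_\infty(\Gamma_Z)$. By (5), it maps elementary tensors, and hence all tensors, into $c_0(\Gamma_Z)$. Finally, $q_sR_r=\delta_{rs}I_Z$ gives $WV=I$. ∎

### Counterexamples with the BAP

**Proposition 5.2.** *Let $\beta$ be a tensor norm, and let $F$ be separable and fail the $\beta$-AP. Then there are a space $X$ with few operators and the BAP, and an operator $T:X=\mathbb K\hat\otimes_\beta X\to F\hat\otimes_\beta X$ which is not of the form (1).*

*Proof.* Take $Z$, $Z_k$, $w_k$ and $w$ from Lemma 2.1(3). In Section 4, let $H_n=Z_n$, and let $C$ consist of the sequences $(c_n)$ with $c_n\in Z_n$ that converge in $Z$. The limit map identifies $G$ isometrically with $Z$. In particular, $C$ is separable. Let $X$ be given by Theorem 4.1 with $G_r=Z$ for all $r\in\Gamma$.

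**Local projections.** Let $A$ be a finite union of blocks, and put $X_A=X\cap B_A$. These spaces form a directed family with dense union in $X$.

For each $p\in\mathcal P$ with $p\subseteq A$ and $h_p\ne0$, choose $g\in G^p$ with $h_p(g)=1$ and $\|g\|<2$. Lift $g$ to $\sum_{r\in p}J_rC$ and apply $\tau_n$ with $n$ large. This gives disjointly supported vectors $v_p\in B_p$ with $h_p(q_pv_p)=1$ and $\|v_p\|\le2$. Then
$$P_Ax=x-\sum_ph_p(q_px)v_p$$
defines a projection of $B_A$ onto $X_A$ of norm at most $3$.

**The BAP.** Let $n$ be so large that the nodes $r|n$, $r\in A$, are distinct. Define $K_{A,n}:B\to B_A$ by
$$(K_{A,n}x)(t)=\begin{cases}x(t)&\text{if }|t|\le n,\\ x(r|n)&\text{if }t=r|m\text{ with }r\in A\text{ and }m>n,\\0&\text{otherwise.}\end{cases}$$
This is a finite-rank contraction, and $K_{A,n}x\to x$ as $n\to\infty$ for every $x\in B_A$. Thus the operators $P_AK_{A,n}|_X$ on $X$ have finite rank and norm at most $3$, and they converge pointwise to the identity on $X_A$. Hence $X$ has the BAP. By Lemma 2.1(1), elements of $F\hat\otimes_\beta X$ are determined by their slices.

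**The operator.** Fix $z^*\in Z^*$ of norm one. For $x\in B_A$ and $k\geq0$, define $R_{x,k}:Z_k\to L$ by
$$(R_{x,k}z)(t)=\begin{cases}z^*(x(t))\,z&\text{if }|t|\ge k,\\0&\text{if }|t|<k.\end{cases}$$
This expression is linear in $x$. It lies in $L_0$ when $x\in L_0$, and in $J_rC$ when $x\in J_rC$. So $R_{x,k}$ maps into $B_A$, and
$$\|R_{x,k}\|\le\|x\|,\qquad q_rR_{x,k}z=z^*(q_rx)z.$$
For $x\in X_A$, put
$$T_Ax=\sum_k(I\otimes P_AR_{x,k})w_k\in F\hat\otimes_\beta X.$$
Then $T_A$ is linear, and $\|T_A\|\le3\sum_k\beta(w_k;F,Z_k)$.

We compute the slices of $T_Ax$. Given $f^*\in F^*$, put $z_k=(f^*\otimes I)w_k\in Z_k$. Then $\sum\|z_k\|<\infty$, and $\sum z_k=0$ because $w\in N_\beta(F,Z)$. The vector $y=\sum_kR_{x,k}z_k$ satisfies
$$y(t)=z^*(x(t))\sum_{k\le|t|}z_k.$$
Thus $y\in L_0$, and
$$(f^*\otimes I)T_Ax=P_Ay=y.$$
These slices do not depend on $A$. Hence the uniformly bounded operators $T_A$ are compatible, and they extend to an operator $T:X\to F\hat\otimes_\beta X$. All slices of $Tx$ lie in the separable space $L_0$, so $\sigma(T)=0$.

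If $T$ had the form (1), then $U=\sigma(T)=0$, and $T$ would have separable range. To see that it does not, choose $c\in C$ with $z^*(\theta c)=1$. For $r\in\Gamma$ we have $J_rc\in X_{\{r\}}$ and $P_{\{r\}}=I$, so
$$(I\otimes q_s)TJ_rc=\delta_{rs}w\qquad(r,s\in\Gamma).$$
The vectors $TJ_rc$, $r\in\Gamma$, are therefore at mutual distances at least $1$. ∎

### Conclusion of the proof

Theorem B(i) gives (a)$\Rightarrow$(b). Clearly (b) implies (c) and (d). Proposition 5.2 gives (c)$\Rightarrow$(a), and Proposition 5.1 gives (e)$\Rightarrow$(a).

It remains to prove (d)$\Rightarrow$(e). Under (d), there are at most $|\mathscr B(F)|\le\mathfrak c$ operators on $F\hat\otimes_\beta\mathfrak X$ modulo those with separable range. On the other hand, $c_0(\mathfrak c)\cong c_0(\mathfrak c\times\omega_1)$. The coordinate projections onto the sets $A\times\omega_1$, $A\subseteq\mathfrak c$, are $2^{\mathfrak c}$ operators whose pairwise differences have non-separable range. So this space cannot be isomorphic to a complemented subspace of $F\hat\otimes_\beta\mathfrak X$. ∎

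**Remark 5.3.** Finite generation is needed for (a)$\Rightarrow$(b). Consider the uniform crossnorm
$$\gamma(u;F,Z)=\sup\{|\langle u,b\rangle|:b\in F^*\otimes Z^*,\ \varepsilon(b)\le1\}.$$
This formula remains valid on the completion, so $N_\gamma(F,Z)=0$ for all $F$ and $Z$.

Let $F$ be separable without the AP, and take $X$ and $T$ from Proposition 5.2 with $\beta=\pi$. Composing bilinear forms with the finite-rank approximations of $I_X$ shows that $\gamma\le\pi\le3\gamma$ on $F\otimes X$. The same operator $T$ therefore shows that $(F,X,\gamma)$ is not rigid.

## 6. Proof of Theorem D

We identify $X=C_0(K_{\mathcal A})$ with the closed span in $\ell_\infty$ of $c_0$ and the indicators $1_A$, $A\in\mathcal A$, as in [10]. The family $\mathcal A$ is uncountable, since $X$ is non-separable. Write $Z[X]=Z\hat\otimes_\varepsilon X$. Recall that $\varepsilon$ respects subspaces and that $Z\hat\otimes_\varepsilon c_0=c_0(Z)$.

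**Lemma 6.1.**

1. *Every separable subspace of $Z[X]$ lies in a subspace isomorphic to $c_0(Z)$. Hence every operator into $Z[X]$ with separable range factors through $c_0(Z)$.*
2. *For every separable $Y\subseteq X$ there are operators $i:c_0\to X$ and $j:X\to c_0$ with $ji=I$ and $j|_Y=0$. In particular, $Z[X]\sim Z[X]\oplus c_0(Z)$.*

*Proof.* The formula $(\rho x)(A)=\lim_{n\in A}x(n)$ defines a surjection $\rho:X\to c_0(\mathcal A)$ with kernel $c_0$. A separable subspace $Y$ lies in $X_0=\rho^{-1}(c_0(\mathcal A_0))$ for some countable $\mathcal A_0\subseteq\mathcal A$. By Sobczyk's theorem, $c_0$ is complemented in the separable space $X_0$, so $X_0\sim c_0$. Tensoring with $Z$ gives part 1.

For part 2, choose distinct $A_1,A_2,\ldots\in\mathcal A\setminus\mathcal A_0$. Put $jx=((\rho x)(A_n))_n$, and let $ie_n$ be the indicator of $A_n\setminus\bigcup_{m<n}A_m$. The last assertion follows because $c_0(Z)$ is then isomorphic to a complemented subspace of $Z[X]$, and is isomorphic to its own square. ∎

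**Description of the complemented subspaces.** Since $E[X]\sim E[X]\oplus c_0(E)$, all the spaces listed in Theorem D occur.

Conversely, let $P$ be a projection on $E[X]$ with range $V$. By Proposition 2.2, $Q=\sigma(P)$ is a projection. Put $Z=QE$ and $P_0=Q\otimes I$. The range of $P_0$ is $Z[X]$. By Theorem B, $P-P_0$ has separable range, which lies in $E\hat\otimes_\varepsilon Y$ for some closed separable $Y\subseteq X$.

Choose $i,j$ for this $Y$ by Lemma 6.1(2). Then
$$(Q\otimes j)P(I\otimes i)=Q\otimes I_{c_0}.$$
So the identity of $c_0(Z)$ factors through $V$, and therefore
$$V\sim V\oplus c_0(Z).\tag{7}$$

Let $R=P|_{Z[X]}:Z[X]\to V$ and $R'=P_0|_V:V\to Z[X]$. The operators
$$I-R'R=P_0(P_0-P)|_{Z[X]},\qquad I-RR'=P(P-P_0)|_V$$
have separable range. By Lemma 6.1(1), we can write $I-R'R=ab$ with $b:Z[X]\to c_0(Z)$ and $a:c_0(Z)\to Z[X]$. Define
$$\widetilde Ru=(Ru,bu)\in V\oplus c_0(Z),\qquad\widetilde R'(v,z)=R'v+az.$$
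Then $\widetilde R'\widetilde R=I$. Hence $V\oplus c_0(Z)\sim Z[X]\oplus W$, where $W$ is the range of the projection $I-\widetilde R\widetilde R'$.

The first coordinate of $(I-\widetilde R\widetilde R')(v,z)$ is $(I-RR')v-Raz$, and the second lies in $c_0(Z)$. Thus $W$ is separable. By (7), $V\sim Z[X]\oplus W$. In particular, $W$ is isomorphic to a separable complemented subspace of $E[X]$. By Lemma 6.1(1), that subspace lies in a copy of $c_0(E)$, and it is complemented there.

**The isomorphism criterion.** The conditions are sufficient because $Z[X]\oplus W\sim Z[X]\oplus(c_0(Z)\oplus W)$.

For necessity, let $\Theta=(\Theta_{kl}):Z[X]\oplus W\to Z'[X]\oplus W'$ be an isomorphism. Since $W$ and $W'$ are separable, $\Theta_{11}$ and $(\Theta^{-1})_{11}$ are mutually inverse modulo operators with separable range. Thus $U=\sigma(\Theta_{11}):Z\to Z'$ is an isomorphism.

After composing with $(U^{-1}\otimes I)\oplus I_{W'}$, we may assume that $Z'=Z$ and $U=I$. By Theorem B and Lemma 6.1(1), $\Theta_{11}=I-ab$ for some $b:Z[X]\to c_0(Z)$ and $a:c_0(Z)\to Z[X]$. Consider
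$$\begin{pmatrix}I&a&\Theta_{12}\\ b&I&0\\ \Theta_{21}&0&\Theta_{22}\end{pmatrix}:\ Z[X]\oplus c_0(Z)\oplus W\longrightarrow Z[X]\oplus c_0(Z)\oplus W'.$$
The Schur complement of the central identity is $\Theta$, so this operator is invertible. The Schur complement of the upper left identity is therefore also invertible. It is an operator from $c_0(Z)\oplus W$ to $c_0(Z)\oplus W'$, as required. ∎

**Corollary 6.2.** *Let $X=C_0(K_{\mathcal A})$ have few operators.*

1. *For every infinite compact metric space $M$, the complemented subspaces of $C_0(M\times K_{\mathcal A})$ are, up to isomorphism, exactly the spaces $(Z\hat\otimes_\varepsilon X)\oplus W$ with $Z$ and $W$ complemented in $C(M)$.*
2. *For $M=[0,\omega^\omega]$, every infinite-dimensional complemented subspace is isomorphic to exactly one of the following spaces, where $n\ge1$:*
$$c_0,\quad C(M),\quad X^n,\quad X^n\oplus C(M),\quad c_0(X),\quad c_0(X)\oplus C(M),\quad C(M,X).$$

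*Proof.* We have $C_0(M\times K_{\mathcal A})=C(M)[X]$. Moreover, $c_0(C(M))\sim C(M)$ by the classical theorems of Bessaga–Pełczyński and Milutin; see [8]. This gives part 1.

For part 2, Benyamini [3] proved that every infinite-dimensional complemented subspace of $C[0,\omega^\omega]$ is isomorphic to $c_0$ or to $C[0,\omega^\omega]$. These two spaces are not isomorphic. Listing the possible pairs of invariants $(Z,\ c_0(Z)\oplus W)$ in Theorem D gives the result. ∎
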